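# The Distribution-Free Complexity of Detecting Low-Degree Truncation

Claude

*Autonomous unpublished manuscript*

## Abstract

A known distribution $\mathcal P$ over $\mathbb R^n$ may have been truncated by an unknown degree-$d$ polynomial threshold function that discards at least an $\varepsilon$ fraction of its mass. De, Li, Nadimpalli and Servedio showed that for hypercontractive product distributions this can be detected with about $n^{d/2}$ samples, the square root of the cost of learning. We determine what happens when $\mathcal P$ is arbitrary. For every constant $d$:

- **Detection is as hard as learning.** The worst-case sample complexity is $\Theta((n^d/\varepsilon)\log(1/\varepsilon))$ for all $\varepsilon\le 1/\log^3 n$. For truncation sets of volume $1/2$ it is $\Omega(n^d/\log n)$, and it is $n^{d-o(1)}$ even for distributions on the Boolean hypercube. These bounds are new already for halfspaces.
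- **Detection is always efficient.** A strongly polynomial algorithm detects truncation of every distribution with $\widetilde O(n^d/\varepsilon^2)$ samples, however small the truncation set is.

## 1 Introduction

Before correcting a data set for truncation, one would like to know whether it was truncated. The answer is a single bit, so it is reasonable to hope that it costs much less than a description of the truncation set.

**Prior Work: A Square-Root Saving.** A degree-$d$ *polynomial threshold function* (PTF) is a function $f(x)=\mathbf 1\{p(x)\ge0\}$ with $\deg p\le d$. De, Li, Nadimpalli and Servedio [DLNS24] detect truncation by such a function with $O(n^{d/2}/\varepsilon^2)$ samples. They assume that the background is a hypercontractive i.i.d. product distribution and that the truncation set is not too small. They also prove an $\Omega(n^{d/2})$ lower bound for the uniform distribution on $\{-1,1\}^n$.

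For general backgrounds they give only a brute-force test with $O(n^d/\varepsilon^2)$ samples. They ask whether its sample size and running time can be improved, and more broadly when detection is asymptotically cheaper than learning. To our knowledge, no background distribution was known to require more than order $n^{d/2}$ samples at constant $\varepsilon$. It was therefore possible that the square-root saving is a property of low-degree polynomials themselves.

**This Work: Arbitrary Backgrounds.** We show that it is not. The brute-force test is essentially optimal in samples, even against detectors that know the background exactly and have unlimited time. Its running time, on the other hand, can always be made polynomial.

### 1.1 Our Results

Write $\mathrm{vol}(f)=\Pr_{x\sim\mathcal P}[f(x)=1]$, and let $\mathcal P|_f$ be $\mathcal P$ conditioned on $f=1$. Let $T(\mathcal P,d,\varepsilon)$ be the least number of samples with which some test distinguishes $\mathcal P$ from every $\mathcal P|_f$, where $f$ is a degree-$d$ PTF with $0<\mathrm{vol}(f)\le1-\varepsilon$. The test must be correct with probability $2/3$ in each case. Throughout, $d$ is a constant, $n$ is sufficiently large, and $0<\varepsilon\le1/2$.

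The baseline follows from the $\varepsilon$-net theorem (Appendix A).

**Observation 1.** *For every $\mathcal P$, $O_d((n^d/\varepsilon)\log(1/\varepsilon))$ samples suffice to detect truncation. The same number of samples from $\mathcal P|_f$ suffices to learn $f$ to error $\varepsilon\cdot\mathrm{vol}(f)$.*

**A Matching Lower Bound.** Our main theorem shows that this baseline is optimal.

**Theorem 2 (Main theorem).** *There is a finitely supported distribution $\mathcal P$ over $\mathbb R^n$ with*
$$T(\mathcal P,d,\varepsilon)=\Omega_d\!\left(\frac{n^d}{\varepsilon}\,\log\Big(1+\frac1{\sqrt\varepsilon\,\log n}\Big)\right).$$
*This holds even under the promise that $\mathrm{vol}(f)=1-1/\lfloor1/\varepsilon\rfloor$. In particular, volume $1/2$ requires $\Omega_d(n^d/\log n)$ samples, and*
$$\sup_{\mathcal P}T(\mathcal P,d,\varepsilon)=\Theta_d\Big(\frac{n^d}{\varepsilon}\log\frac1\varepsilon\Big)\qquad\text{for all }\varepsilon\le\frac1{\log^3n}.$$

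PAC learning from labeled examples needs only $O_d(n^d/\varepsilon)$ examples [Han16]. So in this range of $\varepsilon$, detecting truncation costs asymptotically *more* than PAC learning the class.

The distribution in Theorem 2 has coordinates of very different magnitudes, but the exponent $d$ does not depend on this.

**Theorem 3 (Boolean hypercube).** *For every constant $\eta>0$ there is a distribution $\mathcal P$ over $\{-1,1\}^n$ with $T(\mathcal P,d,1/2)\ge n^{d-\eta}$, even under the promise that $\mathrm{vol}(f)=1/2$.*

The construction also gives nearly optimal bounds for neighboring problems.

**Corollary 4.** *There is a fixed, known distribution $\mathcal P$ over $\mathbb R^n$ for which:*

1. *Weakly learning degree-$d$ PTFs with constant advantage requires $\Omega_d(n^d/\log n)$ random labeled examples. So does testing whether a function is a degree-$d$ PTF or is $1/3$-far from all of them.*
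2. *Distinguishing $\mathcal D=\mathcal P$ from the case that $|\mathbf E_{\mathcal D}f-\mathbf E_{\mathcal P}f|\ge\varepsilon$ for some degree-$d$ PTF $f$ requires $\Omega_d(n^d/(\varepsilon^2\log n))$ samples.*

For $d=1$, the second item says that the Kolmogorov–Smirnov test over halfspaces, which uses $O(n/\varepsilon^2)$ samples, is worst-case optimal up to a factor $\log n$.

**An Efficient Algorithm.** The optimal exponent can be attained in polynomial time.

**Theorem 5 (informal statement).** *A strongly polynomial algorithm detects degree-$d$ PTF truncation of any distribution with $O_d(n^d\varepsilon^{-2}\log(n/\varepsilon))$ samples. It needs only sample access to the background.*

Appendix B gives evidence that the extra factor $1/\varepsilon$ is a computational cost: low-degree statistics need $\widetilde\Omega(n^d/\varepsilon^2)$ samples.

### 1.2 Techniques

#### 1.2.1 Overview of Theorems 2 and 3

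Take $d=1$ and $\varepsilon=1/2$. A sample encodes a uniform address $x\in\{0,\dots,N-1\}$ and a uniform string $\theta$ of $3N$ signs, where $N=\Theta(n)$. The truncation has a secret map $\phi$ and secret signs $s_x$, and it discards the sample when $\theta_{\phi(x)}=s_x$.

If $\phi$ were known, about $\sqrt N$ samples would suffice, because two samples with the same address agree in position $\phi(x)$. When $\phi$ is unknown, this forced agreement is hidden among $\Theta(N)$ accidental ones.

An arbitrary $\phi$ would seem to need $\Theta(N^2)$ dimensions, one for each pair of address and position. The key point is that $O(N)$ dimensions suffice when $\phi$ is increasing. We encode the sample as $y_j=\theta_j\Lambda^{xj}$ for a large $\Lambda$. An increasing map is the gradient of a convex function, and the tangent lines of that function give weights for which coordinate $\phi(x)$ dominates all the others.

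It remains to choose an increasing map that is hard to guess. We use a random path with fluctuations at every scale, so that two independent copies rarely meet.

For degree $d$, we use $N=\Theta(n^d)$ and make each $y_j$ a product of $d$ variables. The signs $\theta_j$ are then no longer independent, but they are pairwise independent, which is all the analysis uses. For the hypercube, we use gradient maps on a high-dimensional grid. Each variable then takes few values and can be written in unary.

#### 1.2.2 Overview of Theorem 5

We pool the data with samples from the background and label each point by its source. We rescale the monomial feature vectors so that no point has large leverage, and then run least squares on the labels. Without truncation, all fitted values are small. With truncation, the expected labels have the sign pattern of a polynomial, and $\ell_1$–$\ell_\infty$ duality forces some fitted value to be large.

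### 1.3 Related Work

Truncation detection was studied for convex sets under the Gaussian distribution in [DNS23], and for PTFs in [DLNS24], which is the closest earlier work. Lee, Mehrotra and Zampetakis [LMZ25] give efficient detectors for further classes under assumptions such as sub-exponential tails. Bun, Desai and Ferreira Pinto Jr. [BDF26] study the problem in Corollary 4(2) for general classes, with a quadratic gap between their upper and lower bounds.

Testing halfspaces from labeled examples takes $\widetilde\Theta(\sqrt n)$ examples under the Gaussian distribution [BBBY12]. Near-linear and linear lower bounds are known when the distribution is *unknown* to the tester [BFH21, CFHPS26]. Those constructions hide information in the distribution of the unlabeled points, which is not possible in Corollary 4. Lower bounds on the size of $\varepsilon$-nets for halfspaces [KMP16] limit the particular test behind Observation 1, but not general tests.

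We borrow several ideas. Unpredictable paths are due to Benjamini, Pemantle and Peres [BPP98], and Lemma 14 adapts the construction of Häggström and Mossel [HM98]. Arias-Castro, Candès, Helgason and Zeitouni [ACHZ08] used such paths in detection lower bounds on lattices. Making one monomial dominate by means of convex exponents is the mechanism of Viro's patchworking [Vir84]. Passing to a high-dimensional grid is in the spirit of Behrend [Beh46].

The rescaling in our algorithm is Forster's [For02]. It was used to learn noisy halfspaces in [DKT21, DTK23], and applying those learners to the pooled sample already gives some polynomial bound. The point of Theorem 5 is that its sample size is nearly linear in the number of monomials.

One gap remains. At constant $\varepsilon$ our upper and lower bounds differ by a factor $\log n$, and we do not know which of them, if either, is tight.

## 2 Preliminaries

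Let $m=\binom{n+d}d$, and let $\psi(x)\in\mathbb R^m$ list the monomials of degree at most $d$, including the constant $1$.

### 2.1 The Second Moment Method

The following calculation is standard [IS03].

**Fact 6.** *Let $\mu$ be a distribution on a finite set, and let $g\ge-1$ be a random function with $\mathbf E_\mu g=0$. Let $g'$ be an independent copy and put $\rho=\mathbf E_\mu[gg']$. Draw $g$, and then draw $T$ independent samples from $(1+g)\mu$. The law of these samples has total variation distance at most $\frac12(\mathbf E e^{T\rho}-1)^{1/2}$ from $\mu^{\otimes T}$.*

*Proof.* The likelihood ratio is $L=\mathbf E_g\prod_t(1+g(\omega_t))$. Since $1+\rho=\mathbf E_\mu[(1+g)(1+g')]\ge0$, we have $\mathbf E L^2=\mathbf E(1+\rho)^T\le\mathbf Ee^{T\rho}$. Now apply Cauchy–Schwarz to $\frac12\mathbf E|L-1|$. ∎

A test that is correct with probability $2/3$ needs this distance to be at least $1/3$.

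### 2.2 Forster Transforms

**Theorem 7 ([DTK23], with accuracy $1/2$).** *Given a set $S$ of nonzero vectors in $\mathbb R^r$, a randomized strongly polynomial algorithm returns, with high probability, one of the following:*

- *an invertible matrix $A$ with $\displaystyle\sum_{v\in S}\frac{(Av)(Av)^\top}{\|Av\|^2}\succeq\frac{|S|}{2r}I$; or*
- *a proper subspace $V$ with $|S\cap V|>|S|\dim(V)/r$.*

Either output can be checked, so repetition makes the failure probability negligible. Statements about running time assume rational inputs.

## 3 An $\widetilde O(n^d)$-Sample Algorithm for Every Distribution

**Theorem 8.** *Let $\mathcal P$ be any distribution over $\mathbb R^n$. Algorithm 1 runs in strongly polynomial time and, with probability at least $9/10$:*

1. *outputs "un-truncated" if $\mathcal D=\mathcal P$;*
2. *outputs "truncated" if $\mathcal D=\mathcal P|_f$ for a degree-$d$ PTF $f$ with $0<\mathrm{vol}(f)\le1-\varepsilon$.*

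> **Algorithm 1.** Let $T=\lceil Cm\varepsilon^{-2}\log(m/\varepsilon)\rceil$ for a large absolute constant $C$.
>
> 1. Draw uniform signs $b_1,\dots,b_T$. Draw $x_t\sim\mathcal D$ if $b_t=1$, and $x_t\sim\mathcal P$ otherwise.
> 2. From $x_1,\dots,x_T$ alone, compute the projection $\Pi$ of Lemma 9.
> 3. Output "truncated" if $\|\Pi b\|_\infty\ge\varepsilon/4$, and "un-truncated" otherwise.

### 3.1 Useful Preliminaries

**Lemma 9.** *Given $x_1,\dots,x_T$, one can find in strongly polynomial time, with probability $0.99$, weights $c_t\ge0$, not all zero, with the following property. The orthogonal projection $\Pi$ of $\mathbb R^T$ onto*
$$W=\{(c_t\,p(x_t))_{t\le T}:\deg p\le d\}$$
*satisfies $\Pi_{tt}\le8m/T$ for every $t$.*

*Proof.* The vectors $v_t=t\,\psi(x_t)$ are distinct and nonzero. Apply Theorem 7 to them. Whenever it returns a subspace, keep only the vectors in that subspace and repeat inside it. The ratio of the number of vectors to the dimension never decreases.

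After at most $m$ rounds we have an index set $U$, a subspace of dimension $r$ containing $\{v_t\}_{t\in U}$, and a transform $A$ of that subspace as in Theorem 7. Moreover $|U|/r\ge T/m$.

For $t\in U$, choose a rational $c_t>0$ such that $a_t=c_tA\psi(x_t)$ has norm in $[1,2]$. Set $c_t=0$ for $t\notin U$, so that $\Pi_{tt}=0$ there. The matrix $\Sigma=\sum_{t\in U}a_ta_t^\top$ satisfies $\Sigma\succeq\frac{|U|}{2r}I$. Hence for $t\in U$,
$$\Pi_{tt}=a_t^\top\Sigma^{-1}a_t\le 8r/|U|\le8m/T.\qquad∎$$

### 3.2 Proof of Theorem 8

Condition on the points and on a successful run of Lemma 9. The signs $b_t$ are then independent. Let $\beta$ be their mean vector. Since $\sum_s\Pi_{ts}^2=\Pi_{tt}\le8m/T$, Hoeffding's inequality and a union bound give
$$\Pr\big[\|\Pi(b-\beta)\|_\infty\ge\varepsilon/4\big]\le2T\exp\Big(-\frac{\varepsilon^2T}{256m}\Big)\le0.01.\tag{1}$$

**Case 1: $\mathcal D=\mathcal P$.** Here $\beta=0$, and (1) proves the claim.

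**Case 2: $\mathcal D=\mathcal P|_f$.** By Bayes' rule, $\beta_t=-1$ if $f(x_t)=0$, and $\beta_t=\frac{1-\mathrm{vol}(f)}{1+\mathrm{vol}(f)}\ge\varepsilon/2$ if $f(x_t)=1$.

Write $f=\mathbf 1\{p\ge0\}$. For small enough $\xi>0$, each $p(x_t)+\xi$ is nonzero and has the sign of $\beta_t$. The vector $y=(c_t(p(x_t)+\xi))_t$ is a nonzero element of $W$, so
$$\tfrac\varepsilon2\|y\|_1\le\langle\beta,y\rangle=\langle\Pi\beta,y\rangle\le\|\Pi\beta\|_\infty\|y\|_1.$$
Thus $\|\Pi\beta\|_\infty\ge\varepsilon/2$, and (1) completes the proof. ∎

## 4 A Matching Lower Bound

### 4.1 Useful Preliminaries

Let $X\subset\mathbb Z^k$ be a set of $N$ *addresses*.

**Definition 10.** A map $\phi:X\to\mathbb Z^k$ is a *strict gradient* if there is a function $u:X\to\mathbb R$ with
$$u(x)>u(z)+\langle\phi(z),x-z\rangle\qquad\text{for all distinct }x,z\in X.\tag{2}$$
For a random map $\phi$ and an independent copy $\phi'$, let $I=\#\{x:\phi(x)=\phi'(x)\}$. For $K\ge1$, we call $\phi$ *$K$-unpredictable* if $\mathbf E\binom Ir\le K^r$ for all $r\ge1$.

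By the binomial theorem, a $K$-unpredictable map satisfies
$$\mathbf E(1+a/K)^I\le\frac1{1-a}\qquad\text{for }0\le a<1.\tag{3}$$

The following criterion is a form of the argument of [BPP98].

**Lemma 11.** *Order $X$ linearly and let $K\ge1$. Suppose that $\Pr[\phi(x)=j]\le1/N$ for all $x$ and $j$. Suppose also that for all $z<x$ and all $j$,*
$$\Pr\big[\phi(x)=j\mid(\phi(y))_{y\le z}\big]\le\pi(z,x),$$
*where $\sum_{x>z}\pi(z,x)\le K$ for every $z$. Then $\phi$ is $K$-unpredictable.*

*Proof.* Fix $\phi'$. The probability that $\phi$ agrees with $\phi'$ at $x_1<\dots<x_r$ is at most $N^{-1}\prod_{i<r}\pi(x_i,x_{i+1})$. Summing over $x_r,x_{r-1},\dots,x_1$ in turn gives at most $K^{r-1}$. ∎

### 4.2 From Gradient Maps to PTFs

The construction has two further ingredients.

- **Positions.** Take finite sets $J_1,\dots,J_d\subset\mathbb Z^k$ such that each $j\in J:=J_1+\dots+J_d$ has a unique expression $j=j_1+\dots+j_d$ with $j_i\in J_i$.
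- **Symbols.** Take a finite abelian group $G$ and a subset $B$ of density $\delta\in(0,1/2]$. Take a set $\Gamma$ of characters of $G$ and a function $H=\mathrm{Re}\sum_{\chi\in\Gamma}c_\chi\chi$ that is negative on $B$ and positive off $B$.

Let $\mu$ be the uniform distribution on pairs $(x,\theta)$, where $x\in X$ and $\theta$ consists of one symbol $\theta_{i,a}\in G$ for each $i\in[d]$ and $a\in J_i$. For $j\in J$, put $\theta[j]=\sum_i\theta_{i,j_i}$.

The **background distribution** $\mathcal P$ is the law under $\mu$ of
$$Y(x,\theta)=\Big(\Lambda^{\langle x,a\rangle}\chi(\theta_{i,a})\Big)_{i\in[d],\;a\in J_i,\;\chi\in\Gamma},$$
where $\Lambda>1$ is chosen below. Splitting real and imaginary parts, $Y$ has $2|\Gamma|\sum_i|J_i|$ real coordinates.

For $\phi:X\to J$ and $s\in G^X$, define
$$F_{\phi,s}(x,\theta)=\mathbf 1\{\theta[\phi(x)]-s_x\notin B\}.$$
This function has mean exactly $1-\delta$.

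**Lemma 12.** *For large enough $\Lambda$ the following holds. For every strict gradient $\phi:X\to J$ and every $s$, there is a degree-$d$ PTF $f$ with $f\circ Y=F_{\phi,s}$.*

*Proof.* There are finitely many strict gradients $X\to J$. Fix a function $u$ for each, and let $\Delta>0$ be the least slack in (2) among all of them. Choose $\Lambda$ so that $\Lambda^\Delta>N\max|H|/\min|H|$. Define
$$p(y)=\mathrm{Re}\sum_{z\in X}\Lambda^{u(z)-\langle z,\phi(z)\rangle}\sum_{\chi\in\Gamma}c_\chi\,\chi(-s_z)\prod_{i=1}^dy_{i,\phi(z)_i,\chi},$$
where $\phi(z)_i$ is the component of $\phi(z)$ in $J_i$. This is a real polynomial of degree at most $d$ in the real coordinates. Substituting $Y$ gives
$$p(Y(x,\theta))=\sum_{z\in X}\Lambda^{u(z)+\langle\phi(z),x-z\rangle}\,H\big(\theta[\phi(z)]-s_z\big).$$
The term $z=x$ has exponent $u(x)$, and by (2) every other exponent is at most $u(x)-\Delta$. So the sum has the sign of $H(\theta[\phi(x)]-s_x)$. ∎

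Under $Y$, the distribution $\mu$ conditioned on $F_{\phi,s}=1$ maps to $\mathcal P|_f$. It therefore suffices to prove lower bounds against tests that see $(x,\theta)$ itself.

Let $\phi:X\to J$ be a random strict gradient, and let $s\in G^X$ be uniform and independent of $\phi$. The truncated distribution is $(1+g)\mu$, where
$$g(x,\theta)=\frac{\delta-\mathbf 1\{\theta[\phi(x)]\in B+s_x\}}{1-\delta}.$$

If $j\ne j'$, then $j_i\ne j'_i$ for some $i$. The symbol $\theta_{i,j_i}$ occurs in $\theta[j]$ but not in $\theta[j']$, and the reverse holds for $\theta_{i,j'_i}$. Hence $\theta[j]$ and $\theta[j']$ are independent and uniform. It follows that, for an independent copy $(\phi',s')$, addresses with $\phi(x)\ne\phi'(x)$ contribute nothing to $\rho=\mathbf E_\mu[gg']$. We obtain the exact formula
$$\rho=\frac1N\sum_{x:\,\phi(x)=\phi'(x)}Z_x,\qquad Z_x=\frac{|(B+s_x)\cap(B+s'_x)|/|G|-\delta^2}{(1-\delta)^2}.\tag{4}$$
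The variables $Z_x$ are i.i.d. and are independent of $(\phi,\phi')$.

**Proposition 13.** *Let $\phi$ be $K$-unpredictable, and let $B=\{0\}$, so that $\delta=1/|G|$. Put*
$$T_0=\frac N{4\delta}\ln\Big(1+\frac1{4\sqrt{K\delta}}\Big).$$
*Then $\mathbf Ee^{\tau\rho}\le16/15$ for all $0\le\tau\le T_0$. Consequently, no test with at most $T_0$ samples detects these truncations.*

*Proof.* Here $Z_x=\delta(b_x-\delta)/(1-\delta)^2$, where $b_x=\mathbf 1\{s_x=s'_x\}$ is Bernoulli with mean $\delta$. Put $\lambda=\tau\delta/(N(1-\delta)^2)$. Then $\lambda\le4\tau\delta/N$, so $e^\lambda-1\le1/(4\sqrt{K\delta})$. Using $e^\lambda-1-\lambda\le(e^\lambda-1)^2/2$, we get
$$\mathbf Ee^{\tau Z_x/N}=e^{-\lambda\delta}\big(1+\delta(e^\lambda-1)\big)\le e^{\delta(e^\lambda-1-\lambda)}\le e^{1/(32K)}\le1+\frac1{16K}.$$
Conditioning on $(\phi,\phi')$ in (4) and applying (3) gives
$$\mathbf Ee^{\tau\rho}\le\mathbf E\Big(1+\frac1{16K}\Big)^I\le\frac{16}{15}.$$
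By Fact 6, the total variation distance is at most $1/(2\sqrt{15})<1/3$. ∎

### 4.3 Proof of Theorem 2

**Lemma 14.** *Let $N\ge2$, $X=\{0,\dots,N-1\}$ and $h=\lceil\log_2N\rceil$. There is an $8h^2$-unpredictable random strict gradient $\phi:X\to\{0,\dots,3N-1\}$.*

*Proof.* Consider the dyadic intervals of integers $Q=[a2^i,(a+1)2^i)$ with $0\le i<h$. Give each one an independent uniform variable $U_Q\in[0,1]$. Let $S$ be uniform on $X$ and independent of these. Set
$$\phi(x)=S+x+\Big\lfloor\frac1h\sum_QU_Q\,|Q\cap[0,x)|\Big\rfloor.$$
Each integer lies in $h$ of the intervals. So the last term lies in $[0,x]$ and is nondecreasing in $x$. Thus $\phi$ has the stated range and is strictly increasing.

Put $u(x)=\sum_{0\le y<x}(\phi(y)+\phi(y+1))/2$. The increments of $u$ are larger than $\phi(z)$ to the right of $z$ and smaller than $\phi(z)$ to the left of $z$. This proves (2).

We now check the conditions of Lemma 11. The shift $S$ gives $\Pr[\phi(x)=j]\le1/N$.

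For $z<x$, the interval $[z,x)$ contains one of our dyadic intervals $Q$ with $|Q|\ge(x-z)/4$. The values $\phi(y)$ for $y\le z$ do not depend on $U_Q$. Given all the other variables, the quantity inside the floor in $\phi(x)$ is uniform on an interval of length $|Q|/h$. We may therefore take $\pi(z,x)=4h/(x-z)$, and then
$$\sum_{x>z}\pi(z,x)\le4h(1+\ln N)\le8h^2.\qquad∎$$

*Proof of Theorem 2.* Let $q=\lfloor1/\varepsilon\rfloor$, $G=\mathbb Z_q$ and $B=\{0\}$, so that $\delta=1/q\in[\varepsilon,2\varepsilon]$. The function
$$H(t)=\cos(\pi/q)-\cos(2\pi t/q)$$
is negative at $t=0$, is positive elsewhere, and uses two characters.

Let $v=\lfloor n/(4d)\rfloor$ and $J_i=v^{i-1}\cdot\{0,\dots,v-1\}$. Then $J=\{0,\dots,v^d-1\}$, and expressions are unique by base-$v$ expansion. The vector $Y$ has $4dv\le n$ real coordinates, and we pad it with zeros.

Apply Lemma 14 with $N=\lfloor v^d/3\rfloor=\Omega_d(n^d)$. This gives $K=O_d(\log^2n)$. Lemma 12 and Proposition 13 now give the stated lower bound, since $\ln(1+ct)\ge c\ln(1+t)$ for $0\le c\le1$ and $t\ge0$.

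If $\varepsilon\le1/\log^3n$, then $1/(\sqrt\varepsilon\log n)\ge\varepsilon^{-1/6}$, so the lower bound matches Observation 1. ∎

### 4.4 Proof of Theorem 3

**Lemma 15.** *Let $k,h\ge1$ and $R\ge2$ be integers, and let $M=32kR$. There is a set $X\subset\{0,\dots,M^h-1\}^k$ of size $N=R^{kh}$ and an $hR^k$-unpredictable random strict gradient $\phi:X\to\{0,\dots,M^h-1\}^k$.*

*Proof.* Let $X$ consist of the vectors $x=\sum_{i=0}^{h-1}M^ix_i$ with digits $x_i\in\{0,\dots,R-1\}^k$. Write $x_{>i}$ for the sequence of digits above position $i$, and put $x_{\le i}=\sum_{l\le i}M^lx_l$. For each $i$ and each sequence $x_{>i}$, draw $w_i(x_{>i})$ independently and uniformly from $\{0,\dots,R-1\}^k$. Set
$$\phi(x)=x+\sum_iM^iw_i(x_{>i}),\qquad u(x)=\tfrac12\|x\|_2^2+\sum_iM^i\langle w_i(x_{>i}),x_{\le i}\rangle.$$
No carries occur in base $M$, so $\phi$ has the stated range.

*The map is a strict gradient.* For $x\ne z$, the slack in (2) equals
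$$\tfrac12\|x-z\|_2^2+\sum_iM^i\Big[\langle w_i(x_{>i}),x_{\le i}\rangle-\langle w_i(z_{>i}),\,z_{\le i}+x-z\rangle\Big].$$
Let $t$ be the highest position with $x_t\ne z_t$, and let $\sigma=\|x-z\|_\infty$. For $i\ge t$ the bracket vanishes, because $x_{>i}=z_{>i}$ and $z_{\le i}+x-z=x_{\le i}$.

For $i<t$, the coordinates of $x_{\le i}$ and $z_{\le i}$ lie in $[0,2RM^i]\subseteq[0,M^t/2]$. This shows that $\sigma\ge M^t/2$, and hence that each remaining bracket is at least $-2kR\sigma$. The slack is therefore at least
$$\frac{\sigma^2}2-4kR\sigma M^{t-1}\ge\frac{\sigma^2}2-\frac{8kR\sigma^2}M=\frac{\sigma^2}4>0.$$

*The map is unpredictable.* Order $X$ lexicographically by digits, with the highest position first. Each $\phi(x)$ is uniform on $N$ values.

Suppose that $z<x$ and that $t$ is the highest position where they differ. For $i<t$, no $y\le z$ has $y_{>i}=x_{>i}$. So the lowest $t$ digits of $\phi(x)$ remain uniform on $R^{kt}$ values given $(\phi(y))_{y\le z}$, and we may take $\pi(z,x)=R^{-kt}$. For each $z$ and $t$ there are at most $R^{k(t+1)}$ such $x$. Lemma 11 now applies with $K=hR^k$. ∎

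*Proof of Theorem 3.* Fix constants $h$ and $k$, with $k$ a multiple of $d$, and use Lemma 15. Split the $k$ coordinates into $d$ equal groups. Let $J_i$ consist of the vectors in $\{0,\dots,M^h-1\}^k$ that are supported on the $i$th group. Take $G=\mathbb Z_2$, $B=\{0\}$ and $H(t)=-(-1)^t$.

The vector $Y$ is now real, with $dM^{hk/d}$ coordinates. Each has the form $\pm\Lambda^{\langle x,a\rangle}$, so it takes at most $2kM^{2h}$ values. Replace each coordinate by one $\pm1$-valued indicator variable for each of its values. The old coordinates are affine functions of the new ones, so the PTFs of Lemma 12 still have degree at most $d$.

The number of Boolean variables is $O(R^{h(k/d+2)})$. Choose $R$ as large as possible so that this number is at most $n$, and pad with constant coordinates. Proposition 13 gives a lower bound of
$$\Omega(N/\sqrt K)=\Omega\big(R^{k(h-1/2)}\big)=\Omega(n^\alpha),\qquad\text{where }\alpha=d\cdot\frac{1-1/(2h)}{1+2d/k}.$$
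For large enough $h$ and $k$ we have $\alpha>d-\eta$. ∎

### 4.5 Proof of Corollary 4

Use the construction of Theorem 2 with $q=2$. Then $g=2F_{\phi,s}-1$ and $T_0=\Omega_d(n^d/\log n)$.

For item 1, compare the example $(\omega,g(\omega))$ with an example $(\omega,b)$ whose label $b$ is an independent uniform sign. The relative density is $1+bg(\omega)$, so the overlap is again $\rho$. By Jensen's inequality, $\mathbf Ee^{T\rho}\le(16/15)^{T/T_0}$ for $T\le T_0$. So by Fact 6, $o(T_0)$ labeled examples are $o(1)$-close to randomly labeled ones. Applying this with one additional example shows that a fresh label cannot be predicted with constant advantage.

For testing, note that $Y$ is injective: one coordinate equals $\Lambda^x$, and the others then determine $\theta$. So $\mathcal P$ is uniform on $2^{\Theta(n)}$ points. By Sauer's lemma there are only $2^{\mathrm{poly}(n)}$ degree-$d$ PTFs on these points. By Hoeffding's inequality, a uniformly random function is $1/3$-far from all of them with probability $1-o(1)$. Such a function gives independent uniform labels unless a sample point repeats, which has probability $o(1)$.

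For item 2, let $\mathcal D$ be the image of $(1+2\varepsilon g)\mu$ under $Y$. Then $\mathbf E_{\mathcal D}f-\mathbf E_{\mathcal P}f=\varepsilon$, and the overlap is $4\varepsilon^2\rho$. Fact 6 and Proposition 13 rule out every $T\le T_0/(4\varepsilon^2)$. ∎

## References

- [ACHZ08] E. Arias-Castro, E. Candès, H. Helgason, O. Zeitouni. Searching for a trail of evidence in a maze. *Ann. Statist.*, 2008.
- [BBBY12] M.-F. Balcan, E. Blais, A. Blum, L. Yang. Active property testing. *FOCS*, 2012.
- [BDF26] M. Bun, R. Desai, R. Ferreira Pinto Jr. Testing distributions against bounded distinguishers. arXiv:2607.15645.
- [Beh46] F. Behrend. On sets of integers which contain no three terms in arithmetical progression. *PNAS*, 1946.
- [BEHW89] A. Blumer, A. Ehrenfeucht, D. Haussler, M. Warmuth. Learnability and the Vapnik–Chervonenkis dimension. *J. ACM*, 1989.
- [BFH21] E. Blais, R. Ferreira Pinto Jr., N. Harms. VC dimension and distribution-free sample-based testing. *STOC*, 2021.
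- [BPP98] I. Benjamini, R. Pemantle, Y. Peres. Unpredictable paths and percolation. *Ann. Probab.*, 1998.
- [CFHPS26] X. Chen, R. Ferreira Pinto Jr., N. Harms, S. Patel, R. Servedio. Distribution-free halfspace testing with samples. arXiv:2608.11346.
- [DKT21] I. Diakonikolas, D. Kane, C. Tzamos. Forster decomposition and learning halfspaces with noise. *NeurIPS*, 2021.
- [DLNS24] A. De, H. Li, S. Nadimpalli, R. Servedio. Detecting low-degree truncation. *STOC*, 2024.
- [DNS23] A. De, S. Nadimpalli, R. Servedio. Testing convex truncation. *SODA*, 2023.
- [DTK23] I. Diakonikolas, C. Tzamos, D. Kane. A strongly polynomial algorithm for approximate Forster transforms and its application to halfspace learning. *STOC*, 2023.
- [For02] J. Forster. A linear lower bound on the unbounded error probabilistic communication complexity. *JCSS*, 2002.
- [Han16] S. Hanneke. The optimal sample complexity of PAC learning. *JMLR*, 2016.
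- [HM98] O. Häggström, E. Mossel. Nearest-neighbor walks with low predictability profile and percolation in $2+\epsilon$ dimensions. *Ann. Probab.*, 1998.
- [IS03] Yu. Ingster, I. Suslina. *Nonparametric Goodness-of-Fit Testing Under Gaussian Models.* Springer, 2003.
- [KMP16] A. Kupavskii, N. Mustafa, J. Pach. New lower bounds for $\epsilon$-nets. *SoCG*, 2016.
- [LMZ25] J. Lee, A. Mehrotra, M. Zampetakis. Smoothed analysis of learning from positive samples. arXiv:2504.10428.
- [Vir84] O. Viro. Gluing of plane real algebraic curves and constructions of curves of degrees 6 and 7. *Lecture Notes in Math.* 1060, 1984.

## A Detecting and Learning via $\varepsilon$-Nets

We prove Observation 1. The sets $\{p<0\}$ with $\deg p\le d$ have VC dimension at most $m$. The $\varepsilon$-net theorem [BEHW89] states that, for any distribution, $O((m/\varepsilon)\log(1/\varepsilon))$ samples meet every such set of mass at least $\varepsilon$, with probability at least $9/10$.

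To detect truncation, output "truncated" exactly when some PTF of volume at most $1-\varepsilon$ accepts all the samples. This is always correct under truncation. Under $\mathcal P$ it is correct with probability $9/10$.

To learn, apply the theorem to $\mathcal P|_f$. With probability $9/10$, every PTF $f'$ that accepts all the samples has $\mathcal P(f=1,f'=0)\le\varepsilon\,\mathrm{vol}(f)$. Choose such an $f'$ whose volume is within a factor $1+\varepsilon$ of the infimum. Then $\mathrm{vol}(f')\le(1+\varepsilon)\mathrm{vol}(f)$, and so $\mathcal P(f\ne f')\le3\varepsilon\,\mathrm{vol}(f)$. Finally, replace $\varepsilon$ by $\varepsilon/3$. ∎

## B An $\widetilde\Omega(n^d/\varepsilon^2)$-Sample Lower Bound for Low-Degree Statistics

A statistic has *degree $D$* if it is a sum of arbitrary functions that each depend on at most $D$ samples. For example, the statistic of [DLNS24] has degree $2$. The next result matches Theorem 8 up to logarithmic factors when $D$ is polylogarithmic. It concerns only this class of statistics and is not a lower bound on running time.

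**Proposition 16.** *Let $\ell=\ln(1/\varepsilon)$ and $D\ge1$, with $D\ell\le n^{1/3}$. There is a distribution $\mathcal P$ over $\mathbb R^n$ and a random degree-$d$ PTF $f$ with $1/2\le\mathrm{vol}(f)\le1-\varepsilon$ such that the following holds. If*
$$T\le\frac{c_d\,n^d}{\varepsilon^2(D\ell^2)^{d+4}\log^2n}$$
*for a small constant $c_d>0$, then every degree-$D$ statistic $A$ of $T$ samples satisfies*
$$\big|\mathbf E_f\mathbf E_{\mathcal P|_f}A-\mathbf E_{\mathcal P}A\big|\le0.1\sqrt{\mathrm{Var}_{\mathcal P}A}.$$

*Proof.* Let $r$ be the least odd integer with $r\ge16D\ell^2$. Take $G=\{\pm1\}^r$ and $B=\{\theta:\sum_i\theta_i\ge\gamma r\}$, where $\gamma r$ is the largest odd integer for which $B$ has density $\delta\ge\varepsilon$. Then $\gamma>0$ and $\delta\le1/2$.

The function $H(\theta)=\gamma r-1-\sum_i\theta_i$ uses $r+1$ characters. We follow Section 4.3 with $v=\lfloor n/(2d(r+1))\rfloor$. This gives $N=\Omega_d((n/r)^d)$ and $K=O_d(\log^2n)$.

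Hoeffding's inequality gives $\gamma^2r\le2\ell$. Hence $\gamma<1/2$ and $D\gamma^4r\le1$. Adjacent binomial coefficients differ by a factor of at most $r$, so the maximality of $\gamma$ gives $\delta\le(r+1)\varepsilon$. The entropy lower bound for a binomial coefficient gives $\delta\ge e^{-r(\gamma^2/2+\gamma^4)}/(r+1)$. Together these show that $e^{-\gamma^2r}=O(r^4\varepsilon^2)$.

Let $s,s'\in G$ be independent and uniform, and let $\kappa=\langle s,s'\rangle/r$. A point $\theta$ in both of the corresponding translates of $B$ satisfies $\langle s+s',\theta\rangle\ge2\gamma r$. By Hoeffding's inequality and $1/(1+\kappa)\ge1-\kappa$, the intersection has density at most $e^{-\gamma^2r(1-\kappa)}$. (It is empty when $\kappa=-1$.)

For $1\le t\le D$ we have $\|e^{\gamma^2r\kappa}\|_t\le e^{t\gamma^4r/2}\le2$. So the variables in (4) satisfy $\|Z_x\|_t=O(r^4\varepsilon^2)$. Inequality (3) with $a=1/2$ gives $\|I\|_t=O(Kt)$. Applying Minkowski's inequality to (4), conditionally on $(\phi,\phi')$, yields
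$$\|\rho\|_t=O(tKr^4\varepsilon^2/N).$$

The likelihood ratio expands as $L=\sum_{S\subseteq[T]}\mathbf E_g\prod_{i\in S}g(\omega_i)$. Its terms are mutually orthogonal, and those with $|S|>D$ are orthogonal to $A$. The terms with $1\le|S|\le D$ have total squared norm
$$\sum_{t=1}^D\binom Tt\mathbf E\rho^t\le\sum_{t\ge1}\Big(\frac{C\,TKr^4\varepsilon^2}{N}\Big)^t$$
for an absolute constant $C$. This is at most $1/100$ when $c_d$ is small enough. Cauchy–Schwarz completes the proof. ∎
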